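# The size of complements of branching automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedon proved that the languages of finite N-free posets accepted by branching automata are closed under complement, and deduced that they are the languages definable in the logic P-MSO. We determine the cost of this closure. An automaton with $n$ states, whose forks and joins have arity at most $r$, has a complement with $r^{2^{n^2+O(\log n)}}$ states. This is optimal up to the $O(\log n)$ term for every $r\ge4$, already over two letters. For every $r\ge 2$, a single letter forces $r^{2^{n^2-O(n)}}$ states. We then show that $k$ alternating blocks of set quantifiers cost a tower of exponentials of height exactly $k+1$.

## 1. Introduction

Complementation is the expensive step in translations from logic to automata. On finite words it turns $n$ states into $2^n$, and each quantifier alternation adds one exponential.

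The branching automata of Lodaya and Weil [LW00] extend word automata with fork and join transitions, and accept finite N-free posets. They can compare numbers of parallel branches, so their languages need not be recognized by finite algebras, and a subset construction does not suffice to complement them. Bedon [Bed15] proved that they are nevertheless effectively closed under complement. From this he obtained their equivalence with P-MSO, which is monadic second-order logic with Presburger constraints. His proof gives no bound on the size of the complement. We know of no later explicit upper bound, and of no lower bound beyond the one inherited from words.

We prove two results.

- Complementation is doubly exponential. For $n$ states and arity $r$, the worst-case number of states is $r^{2^{n^2\pm O(\log n)}}$ when $r\ge4$, and $r^{2^{n^2\pm O(n)}}$ for all $r\geq 2$. The automaton we construct has arity two, while the lower bounds allow the complement any arity.
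- The additional exponential is paid only once. With $k$ alternating blocks of set quantifiers, the cost is a tower of height $k+1$ with $\Theta(n^2)$ on top, where iterating the first result would give height $2k$.

The upper bounds certify rejection by short systems of linear equations. They use the rounding argument of Cook, Gerards, Schrijver and Tardos [CGST86], and the Steinitz lemma in the manner of Eisenbrand and Weismantel [EW20]. The lower bounds show that the complement can have doubly exponentially many flat pieces on its boundary, of which one pair of states can serve only a small fraction.

Section 2 fixes notation, and Section 3 recalls branching automata and introduces an auxiliary model. Section 4 treats complementation and Section 5 treats P-MSO. Related work is discussed in Section 6.

## 2. Notation and basic definitions

Let $SP^+(A)$ be the set of labeled posets built from the letters of an alphabet $A$ by the sequential product $PP'$ and the parallel product $P\parallel P'$. These are the nonempty finite N-free posets. Such a poset is *parallel* if it is a parallel product, and *sequential* otherwise. It is uniquely a parallel product of sequential posets, its *components*. It is also uniquely a sequential product of letters and parallel posets, its *factors*.

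Multisets are identified with vectors, and $e_X$ is the unit vector of $X$. We write $|v|$ for the $\ell^1$ norm, $\|v\|$ for the maximum norm, and $\mathbb NV$ for the monoid generated by a set $V$ of vectors. A *selection* of a multiset $x$ of sets is a multiset obtained by choosing one element in each member of $x$, independently for repeated members. The set of selections is $\operatorname{Sel}(x)$.

Relations are composed from left to right. Word automata are nondeterministic, and the *Parikh image* of such an automaton is the set of letter-count vectors of its accepted words. Finally, $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$.

## 3. Automata, grammars and schemes

### 3.1. Branching automata

A *branching automaton* has a finite set $Q$ of states, sets $I,F$ of initial and final states, and finitely many transitions of three kinds:

- sequential transitions $(p,a,q)$;
- forks $p\to\{p_1,\dots,p_k\}$;
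- joins $\{q_1,\dots,q_k\}\to q$.

Here the braces denote multisets, and $k\ge2$ is the *arity*. The automaton is *binary* if all arities are two.

A sequential transition is a path labeled by its letter, and consecutive paths can be concatenated. Paths from $p_i$ to $q_i$ labeled by nonempty posets $P_i$, enclosed by a fork and a join as above, form a path from $p$ to $q$ labeled by $P_1\parallel\dots\parallel P_k$.

The *type* $\rho(P)$ is the set of pairs $(p,q)$ joined by a path labeled by $P$. The automaton accepts $P$ if $\rho(P)$ meets $I\times F$. The accepted languages are the *rational* ones [LW00].

The *grammar* of the automaton is commutative and has nonterminals $N=Q^2$. Its rules replace $(p,q)$ by $\{(p_1,q_1),\dots,(p_k,q_k)\}$, for every fork and join as above and every matching of their members. Let $\mathcal F_X\subseteq\mathbb N^N$ be the set of multisets derivable from $X\in N$. These are essentially the sets $\mathcal F_{p,q}$ of [Bed15]. For a multiset $x$ of subsets of $N$, put
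$$\rho(x)=\{X\in N:\operatorname{Sel}(x)\cap\mathcal F_X\ne\emptyset\}.$$

**Lemma 3.1.** *For all $P,P'$ and all sequential $P_1,\dots,P_k$,*
$$\rho(PP')=\rho(P)\rho(P'),\qquad \rho(P_1\parallel\dots\parallel P_k)=\rho\big(\{\rho(P_1),\dots,\rho(P_k)\}\big).\tag{1}$$

*Proof.* A path is a concatenation of sequential transitions and fork–join blocks, labeled by the factors of its label. This gives the first identity.

A path with a parallel label is a single block, whose branches partition the components. Decomposing again each branch with several components gives a derivation. Conversely, a derivation assembles paths for the components into one path. ∎

### 3.2. Schemes

A *scheme* consists of $Q,I,F$, a relation $\rho(a)\subseteq Q^2$ for each letter $a$, and arbitrary sets $\mathcal F_X\subseteq\mathbb N^N$ for $X\in N=Q^2$. Types are defined by (1) with $k\ge2$, and acceptance is as before. By Lemma 3.1, every branching automaton is a scheme.

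**Lemma 3.2.** *Suppose a scheme has $t\ge2$ states, and each $\mathcal F_X$ is the Parikh image of a word automaton with at most $s$ states. Then an equivalent binary branching automaton with $(st)^{O(1)}$ states can be constructed.*

*Proof.* We first allow *paired transitions* $(p,q)\leftarrow(p_1,q_1)\parallel(p_2,q_2)$. Such a transition combines paths from $p_1$ to $q_1$ and from $p_2$ to $q_2$ into a path from $p$ to $q$.

Take the word automata disjoint and without empty transitions. Use their states, the set $Q\times\{0,1,2\}$, and a state $\top$. For $X=(p,q)$ put $\widehat X=((p,0),(q,2))$. A *body* of a word-automaton state $u$ is either

- $\widehat X\parallel(u',\top)$, where $(u,X,u')$ is a transition, or
- $\widehat X\parallel\widehat Y$, where the word $XY$ is accepted from $u$.

Introduce the following transitions:

- $((p,i),a,(q,2))$, for $(p,q)\in\rho(a)$;
- $(u,\top)\leftarrow B$, for each body $B$ of $u$;
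- $((p,i),(q,\min(i+1,2)))\leftarrow B$, for each body $B$ of an initial state of the automaton for $\mathcal F_{(p,q)}$.

Two facts follow by simultaneous induction on $P$. First, $P$ leads from $u$ to $\top$ exactly when it has at least two components and a selection of their types, suitably ordered, is accepted from $u$. Second, $P$ leads from $(p,i)$ to some $(q,i')$ exactly when $(p,q)\in\rho(P)$, and for $i=0$ we then have $i'=2$ exactly when $P$ is sequential. So the initial states $I\times\{0\}$ and the final states $F\times\{0,1,2\}$ give the right language.

To remove the pairing, equip each state with two tags $h,h'$. A tag is a pair $(\delta,1)$ or $(\delta,2)$, where $\delta$ is a paired transition. Sequential transitions keep the tags, and initial and final states carry arbitrary tags. Replace $\delta:(p,q)\leftarrow(p_1,q_1)\parallel(p_2,q_2)$ by
$$(p,h,h')\to\{(p_1,(\delta,1),h),\,(p_2,(\delta,2),h')\},$$
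$$\{(q_1,(\delta,1),h),\,(q_2,(\delta,2),h')\}\to(q,h,h')$$
for all $h,h'$. By induction, every path ends with the tags it started with, and every fork is closed by its own join with the intended matching. ∎

## 4. Complementation of rational languages

All constants hidden in asymptotic notation in this section are absolute, and $r\ge2$.

**Theorem 4.1.** *From a branching automaton with $n$ states and arity at most $r$, one can construct a binary automaton for the complement with $r^{O(n^42^{n^2})}$ states.*

**Theorem 4.2.** *There is $n_0$ such that, for all $n\ge n_0$, there are automata with at most $n$ states and arity at most $r$ for which every automaton accepting the complement, whatever its arity, has at least*

1. *$r^{\Omega(2^{n^2}/n)}$ states, if $r\ge4$, over two letters;*
2. *$r^{2^{n^2-O(n)}}$ states, for every $r\ge2$, over one letter.*

*For $r=2$, the automata in the second statement have $O(n)$ transitions.*

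In particular, no function of the number of states alone bounds the complement. In terms of the total size $m$ of the input, counting states and the lengths of all transitions, the worst case is $2^{2^{\Theta(m^2)}}$.

### 4.1. The upper bound

Fix a scheme, and put $d=|N|$ and $\sigma=2dr$. For $K\le r^d$, a *$(K,r)$-presentation* of the scheme is a family of identities
$$\mathcal F_X=\mathbb N^N\cap\bigcup_{i=1}^K(B_{X,i}+\mathbb NV_i)\qquad(X\in N),$$
where $V_i,B_{X,i}\subseteq\mathbb Z^N$, every $v\in V_i$ has $|v|\le r+1$, and every $b\in B_{X,i}$ has $\|b\|\le\sigma$.

**Lemma 4.3.** *A branching automaton of arity at most $r$ has a $(2^d,r)$-presentation.*

*Proof.* The *effect* of a rule $X\to y$ is $y-e_X$. We use Esparza's criterion [Esp97]. A multiset of rules can be arranged into a derivation from $X$ if and only if $e_X$ plus its total effect is nonnegative, and each of its left sides is reachable from $X$ through its rules.

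For $U\subseteq N$, let $V_U$ be the set of effects of rules with left side in $U$. Let $B_{X,U}$ consist of the vectors $e_X+v$, where $v$ is the total effect of fewer than $d$ such rules through which all of $U$ is reachable from $X$. By the criterion, every nonnegative vector of $B_{X,U}+\mathbb NV_U$ is derivable from $X$.

Conversely, given a derivation, let $U$ be its set of left sides. For each member of $U\setminus\{X\}$, set aside the first rule application producing it. These applications give the vector of $B_{X,U}$, and the others give a vector of $\mathbb NV_U$. ∎

**Proposition 4.4.** *Given a $(K,r)$-presentation and $\theta\subseteq N$, one can construct a word automaton with $r^{O(d^2(K+2^d))}$ states whose Parikh image is $\{x:\rho(x)\subseteq\theta\}$.*

A multiset containing the empty set has no selection, and a two-state automaton covers all such multisets. So we let $x=(x_\tau)$ be indexed by the nonempty sets $\tau\subseteq N$.

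For a linear order $\pi$ on $N$, let $\pi(\tau)$ be the greatest element of $\tau$, and put $G_\pi x=\sum_\tau x_\tau e_{\pi(\tau)}$. Set
$$\Delta=(r+1)^d,\quad m=d2^d+(2r+3)^d+d,\quad T=2\sigma m\Delta,\quad\Theta=\sigma+mdT(r+1).$$
All four numbers are $r^{O(d)}$. A *test* is a condition on $x$ of one of two forms:

- $w\cdot G_\pi x<-\sigma|w|$, with $w\in\mathbb Z^N$ and $\|w\|\le\Delta$;
- $G_\pi x\in c+\Lambda$, with $c\in\mathbb Z^N$, $\|c\|\le\Theta$, and $\Lambda$ a group generated by integer vectors $v$ with $|v|\le r+1$.

Although $x$ has about $2^d$ coordinates, a test takes place in dimension $d$. The next lemma shows that one test suffices for each $V_i$.

**Lemma 4.5.** *Let $V$ be a set of integer vectors $v$ with $|v|\le r+1$, and put*
$$\Omega(x)=\{b\in\mathbb Z^N:\|b\|\le\sigma,\ \operatorname{Sel}(x)\cap(b+\mathbb NV)\neq\emptyset\}.$$
*Every $x$ passes a test with the following property. If $x'$ passes it, and $x'_\tau=x_\tau$ whenever $x_\tau<dT$, then $\Omega(x')\subseteq\Omega(x)$.*

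*Proof.* Consider the system, in at most $m$ unknowns $(s,z,b)$,
$$\sum_{X\in\tau}s_{X,\tau}=x_\tau\ \text{ for all }\tau,\qquad \sum_{\tau}\sum_{X\in\tau}s_{X,\tau}e_X=b+\sum_{v\in V}z_vv.\tag{2}$$
Call a solution *feasible* if $s,z\ge0$ and $\|b\|\le\sigma$. Then $\Omega(x)$ is the set of $b$-parts of feasible integer solutions.

The vectors $\sum s_{X,\tau}e_X$, for real $s\geq0$ satisfying the first equations, form the polytope
$$Y=\sum_\tau x_\tau\operatorname{conv}\{e_X:X\in\tau\}.$$
Each vertex of $Y$ maximizes a linear form with distinct coefficients, and so has the form $G_\pi x$.

*Case 1: there is no feasible real solution.* Strictly separate $Y$ from $[-\sigma,\sigma]^N+\operatorname{cone}(V)$. This gives a real $w$ with $w\cdot v\ge0$ for all $v\in V$ and
$$\sum_\tau x_\tau\max_{X\in\tau}w_X+\sigma|w|<0.\tag{3}$$
Add to the constraints $w\cdot v\ge0$ weak inequalities fixing the signs of the coordinates of $w$ and an order $\pi$ that sorts them. They define a pointed cone on which the left side of (3) is linear, so some extreme ray satisfies (3). By Cramer's rule this ray has an integer generator $w$ with $\|w\|\le\Delta$.

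Thus $x$ passes the first kind of test. If $x'$ passes it too, every $y\in\operatorname{Sel}(x')$ has $w\cdot y\le w\cdot G_\pi x'<-\sigma|w|$. Hence $\Omega(x')=\emptyset$.

*Case 2: there is a feasible real solution $\xi^*=(s^*,z^*,b^*)$.* Since $Y$ lies in a hyperplane, the corresponding point of $Y$ is a convex combination $\sum_{i\le d}\mu_iG_{\pi_i}x$. We may therefore assume
$$s^*_{X,\tau}=x_\tau\sum_{i:\pi_i(\tau)=X}\mu_i.$$
Let $\pi$ be one of these orders with weight at least $1/d$. Call $\tau$ *heavy* if $x_\tau\ge dT$. Let $H$ be the set of $s$- and $z$-coordinates on which $\xi^*$ is at least $T$. Then $s_{\pi(\tau),\tau}$ belongs to $H$ for every heavy $\tau$.

*Claim.* If an integer solution $\xi=(s,z,b)$ of (2) has $\|b\|\le\sigma$, and $s,z$ are nonnegative outside $H$, then $b\in\Omega(x)$.

We first bound the minors of the matrix of (2). Its $s$-columns form the incidence matrix of a bipartite graph, which remains totally unimodular when signed unit columns are added. A nonsingular square submatrix contains at most $d$ of the $z$-columns, and each is a sum of at most $r+1$ signed unit columns. By multilinearity, all minors have absolute value at most $\Delta$.

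The standard sign-compatible decomposition of a kernel vector into circuits now gives $\xi-\xi^*=\sum_{i\le m}\lambda_ig_i$. Here $\lambda_i\ge0$, and the $g_i$ are integer kernel vectors with $\|g_i\|\le\Delta$, whose nonzero entries have the signs of those of $\xi-\xi^*$. If $g_i$ has a nonzero $b$-part, then $\lambda_i\le\|b-b^*\|\le2\sigma$. For every other $i$, subtract $\lfloor\lambda_i\rfloor g_i$ from $\xi$.

The result is an integer solution with the same $b$. It lies coordinatewise between $\xi^*$ and $\xi$, and within distance $2\sigma m\Delta=T$ of $\xi^*$. Its $s$- and $z$-coordinates are therefore nonnegative both outside and inside $H$. This proves the claim.

Let $\Lambda$ be generated by the vectors $v$ with $z_v$ in $H$, and the vectors $e_X-e_{\pi(\tau)}$ with $\tau$ heavy and $s_{X,\tau}$ in $H$. We have
$$G_\pi x=b^*+\sum_v z_v^*v-\sum_{X,\tau}s^*_{X,\tau}(e_X-e_{\pi(\tau)}).$$
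Remove the integer parts of the coefficients of these generators. All remaining coefficients are less than $dT$, so $G_\pi x\in c+\Lambda$ for an integer vector $c$ with $\|c\|\le\Theta$. This is our test.

Let $x'$ be as in the statement, and take a feasible integer solution $(s,z,b)$ for $x'$. Add $x_\tau-x'_\tau$ to $s_{\pi(\tau),\tau}$ for each heavy $\tau$. The first equations of (2) now hold for $x$, and the last has error $G_\pi(x-x')\in\Lambda$. By the definition of $\Lambda$, we can cancel this error by changing coordinates $z_v$ in $H$, and by moving units between coordinates $s_{X,\tau}$ and $s_{\pi(\tau),\tau}$ in $H$. The claim gives $b\in\Omega(x)$. ∎

*Proof of Proposition 4.4.* We first count the tests. Among the short generators of $\Lambda$, choose a maximal independent family. Its half-open parallelepiped contains at most $\Delta$ integer points, and $\Lambda$ is generated by the family together with at most $d$ of these points. So there are $r^{O(d^2)}$ groups $\Lambda$, and $r^{O(d^2)}$ tests.

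A *certificate* consists of $K$ tests and of equations fixing some coordinates of $x$ to values below $dT$. There are $r^{O(d^2(K+2^d))}$ certificates. Call one *valid* if all its solutions $x'$ satisfy $\rho(x')\subseteq\theta$. Validity is a Presburger statement, hence decidable.

Write $\Omega_i$ for the map of Lemma 4.5 associated with $V_i$. Then $X\in\rho(x)$ exactly when $B_{X,i}$ meets $\Omega_i(x)$ for some $i$. By the lemma, every $x$ with $\rho(x)\subseteq\theta$ satisfies a valid certificate.

With auxiliary nonnegative integer unknowns, a certificate is a system $Cx+C'u=c$ of $h\le2^d+dK$ equations, whose entries are bounded by $\Theta$. Build a word automaton whose states are the integer vectors of maximum norm at most $2h\Theta$, with initial state $0$ and final state $c$. A transition either adds a column of $C$ and reads its index, or adds a column of $C'$ and reads nothing. Every accepted word gives a solution.

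Conversely, the Steinitz lemma [GS80] states that vectors in $\mathbb R^h$ of norm at most $\Theta$ and sum zero can be ordered so that all partial sums have norm at most $h\Theta$. Apply it to the columns used by a solution, with multiplicity, together with $-c$. Rotating the order to put $-c$ last at most doubles the bound, and gives an accepting run.

This automaton has $(4h\Theta+1)^h=r^{O(d^2(K+2^d))}$ states. Take the union over all valid certificates. ∎

**Corollary 4.6.** *If a scheme has a $(K,r)$-presentation, its complement is accepted by a scheme with $2^d$ states whose sets are Parikh images of word automata with $r^{O(d^2(K+2^d))}$ states.*

*Proof.* The states are the relations $\theta\subseteq Q^2$. The identity $\mathrm{id}$ is initial, and the relations disjoint from $I\times F$ are final. Put
$$\rho'(a)=\{(\theta,\theta'):\theta\rho(a)\subseteq\theta'\},\qquad \mathcal F'_{(\theta,\theta')}=\Big\{\sum_\tau x_\tau e_{(\mathrm{id},\tau)}:\theta\rho(x)\subseteq\theta'\Big\}.$$
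Enlarging the members of $x$ can only enlarge $\rho(x)$. Induction using (1) therefore gives $\rho'(P)=\{(\theta,\theta'):\theta\rho(P)\subseteq\theta'\}$, so the scheme accepts the complement. To describe $\mathcal F'_{(\theta,\theta')}$, apply Proposition 4.4 to the largest $\theta''$ with $\theta\theta''\subseteq\theta'$. ∎

Theorem 4.1 follows from Lemma 4.3, Corollary 4.6 and Lemma 3.2, with $d=n^2$.

### 4.2. The lower bound

Given a finite family of sequential posets, let $P(x)$ be their parallel product with multiplicities $x$. Linear forms below have integer coefficients.

**Lemma 4.7.** *Let $\mathcal B$ be a branching automaton and $D=\{x:P(x)\in L(\mathcal B)\}$. Fix a coordinate $c$ and a linear form $t$. For each $j$ in a finite set, let $\mathcal L_j$ be a finite set of linear forms, and let $x_j(K)\in D$ for all large $K$. Assume:*

- *(a) As $K\to\infty$, $t(x_j(K))\to\infty$, while the coordinate $c$ and the forms of $\mathcal L_j$ stay bounded on $x_j(K)$.*
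- *(b) If a multiset $u$ has $u_c=0$ and $\ell(u)<0$ for some $\ell\in\mathcal L_j$, then $x_j(K)+u\notin D$ for all large $K$.*

*Then there are pairs $X_j$ of states of $\mathcal B$ and multisets $u_j\le x_j(K)$, for some $K$, such that $t(u_j)>0$ and, for all $\ell\in\mathcal L_j$,*
$$\ell(u_j)=0,\qquad \ell(u_{j'})\ge0\ \text{ whenever }X_{j'}=X_j.$$

*Proof.* Add to the grammar of $\mathcal B$ a terminal rule $X\to P$ for each poset $P$ of the family and each $X\in\rho(P)$. By Lemma 3.1, the pairs in $I\times F$ generate $D$. A *pump at $X$* is a nonzero multiset $u$ of terminals such that $X$ derives $X+u$.

There is $M$ such that every derivation tree with more than $M$ leaves has a removable pump with $|u|\le M$: take a lowest repetition of a nonterminal on a longest branch. Fix a tree for $x_j(K)$ and remove pumps repeatedly. This writes $x_j(K)$ as a vector of size at most $M$ plus a sum of pumps of size at most $M$, each at a nonterminal of the original tree.

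Any pump at such a nonterminal can be inserted into the original tree. So, for large $K$, (b) shows that any such pump with $|u|\le M$ and $u_c=0$ satisfies $\ell(u)\ge0$ for all $\ell\in\mathcal L_j$.

By (a), only boundedly many pumps of the sum have $u_c>0$. On the others, each $\ell\in\mathcal L_j$ takes nonnegative integer values with bounded sum. So all but boundedly many pumps have $u_c=0$ and annihilate $\mathcal L_j$. Since $t(x_j(K))\to\infty$, one of these has $t(u)>0$. Call it $u_j$, and call its nonterminal $X_j$. If $X_{j'}=X_j$, the preceding paragraph applies to $u_{j'}$. ∎

Let $\Gamma\subseteq\mathbb N^2$ be finite, nonempty and downward closed. The set $t\Gamma$ of sums of $t$ elements of $\Gamma$ is also downward closed. Let $\Pi$ be a finite set and $g=\lfloor|\Pi|/2\rfloor$, and let $U$ range over the $g$-element subsets of $\Pi$.

An automaton *tests $\Gamma$ on $\Pi$* if there are sequential posets $c,z,o,a_U,b_U$ and an integer $\kappa$ with the following property. Consider a parallel product of

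- $g$ copies of $c$ and $t$ copies of $z$,
- at least $\kappa(t+g)$ copies of $o$,
- $\alpha_U$ copies of $a_U$ and $\beta_U$ copies of $b_U$, for every $U$.

Then this product is accepted if and only if $(\alpha_U,\beta_U)\in t\Gamma$ for some $U$.

Our automata use *control states* $\mathsf{S,G,A,B,C,Z,O}$ and *control forks*
$$\mathsf S\to\{\mathsf S,\mathsf S\},\qquad\mathsf S\to\{\mathsf C,\mathsf G\},\qquad\mathsf S\to\{\mathsf O,\mathsf Z,\mathsf A^i,\mathsf B^j\}\quad((i,j)\in\Gamma),$$
where exponents are multiplicities. Forks of arity above $r$ are split into binary ones using fresh control states. Let $S$ be the resulting set of control states, and $s=|S|$.

**Lemma 4.8.** *The set $\Gamma$ is tested by automata of arity at most $r$ with the following parameters:*

1. *two letters, $n$ states and $|\Pi|=n^2-2s$, if $r\ge4$ and $n>2s$;*
2. *one letter, $\nu+s+12$ states and $|\Pi|=\nu^2$, for any $\nu\ge2$.*

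*Proof.* In both cases $\mathsf S$ is initial, a state $f$ is final, and $\Pi$ is a set of pairs of states. We shall ensure two properties.

**(P1)** Restricted to the pairs occurring in derivations from $(\mathsf S,f)$, the types of $c,z,o,a_U,b_U$ are respectively
$$\{(\mathsf C,f)\},\quad\{(\mathsf Z,f)\},\quad\Pi\cup\{(\mathsf O,f)\},\quad(\Pi\setminus U)\cup\{(\mathsf A,f)\},\quad(\Pi\setminus U)\cup\{(\mathsf B,f)\}.$$

**(P2)** The derivations from $(\mathsf S,f)$ with all leaves in these types have the following form. They apply control forks freely to pairs in $S\times\{f\}$. They turn each $(\mathsf G,f)$ into copies of one freely chosen pair of $\Pi$, together with one $(\mathsf O,f)$ in the second construction. The possible numbers of copies include $4,7,10,\dots$, and include all numbers at least $4$ if the chosen pair does not end in $f$.

These properties suffice. In an accepting derivation, the $g$ copies of $c$ force exactly $g$ occurrences of $(\mathsf G,f)$, so the chosen pairs lie in some $U$. The posets $a_U,b_U$ can then be matched only with leaves $(\mathsf A,f),(\mathsf B,f)$. The numbers of these leaves form a point of $t\Gamma$, so $(\alpha_U,\beta_U)\in t\Gamma$.

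Conversely, suppose $(\alpha_U,\beta_U)\in t\Gamma$. Produce exactly these numbers of leaves $(\mathsf A,f),(\mathsf B,f)$, and choose the pairs of $U$. For $U'\ne U$, assign all copies of $a_{U'},b_{U'}$ to a pair of $U\setminus U'$. For a suitable $\kappa$, at most $\kappa(t+g)$ copies of $o$ are needed to match the leaves $(\mathsf O,f)$ and to bring the load of each chosen pair into $\{4,7,\dots\}$. Assign the remaining copies to a pair of $U$ not ending in $f$. Such a pair exists: $g>n$ in the first construction, and no pair of $\Pi$ ends in $f$ in the second.

*First construction.* Take
$$Q=\mathbb Z_n,\quad S=\{0,\dots,s-1\},\quad S'=S+s,\quad f=n-1,\quad \Pi=Q^2\setminus((S\cup S')\times\{f\}).$$
Pad the control forks with copies of $\mathsf O$ to arity at least four. Add the forks
$$p\to\{p^2\},\ \ \mathsf G\to\{p^3\}\quad(p\in Q),\qquad p\to\{p^4\}\quad(p\notin S),\qquad\mathsf G\to\{p^4\}\quad(p\notin S\cup S'),$$
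and the joins
$$\{q^2\}\to q,\ \ \{q^3\}\to f\quad(q\ne f),\qquad\{f^i\}\to f\quad(4\le i\le r).$$
Comparing arities shows that the only rules are the following:

- a pair $(p,q)$ with $q\ne f$ becomes two copies of itself;
- a pair $(p,f)$ with $p\notin S$ becomes four copies of itself;
- $(\mathsf G,f)$ becomes three copies of a pair of $\Pi$ not ending in $f$, or four copies of one ending in $f$;
- the control forks act on $S\times\{f\}$.

This gives (P2), and shows that $S'\times\{f\}$ is unreachable from $(\mathsf S,f)$.

Let a letter $\lambda$ act by $p\mapsto p+1$, and let a letter $\mu$ have type $Q^2\setminus\{(0,0)\}$. The word $\lambda^{n-p}\mu\lambda^q$ has type $Q^2\setminus\{(p,q)\}$. Let $R$ be a parallel product of $4,7,\dots$ such words, with repetitions allowed. Outside $S\times\{f\}$, the type of $R$ is the intersection of their types. Hence the sequential poset $\lambda^{n-s}R$ can be given any prescribed type outside $S'\times\{f\}$ that omits at least one pair. This gives (P1).

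*Second construction.* The states are those of $S$, the state $f$, the set $W=\mathbb Z_{\nu+5}$, and six auxiliary states $u_i,u_i',u_i''$ for $i=1,2$. Choose five distinct elements $w_X\in W$, for $X\in\{\mathsf{A,B,C,Z,O}\}$. Let $W_0$ be the rest of $W$, and put $\Pi=W_0^2$ and $w_f=w_{\mathsf O}$. Besides the control forks, use:

- forks $\mathsf G\to\{\mathsf O,p\}$ and joins $\{f,q\}\to f$, for $p,q\in W_0$;
- joins $\{f^i\}\to f$, for $2\le i\le r$;
- *loops* $p\to\{p,p\}$ and $\{p,p\}\to p$, for $p\in W$;
- forks $p\to\{u_i,u_i'\}$ for $p\in W$, except when $(i,p)=(1,0)$;
- joins $\{u_i'',u_i''\}\to q$ for $q\in W$, except when $(i,q)=(2,0)$.

The single letter $\lambda$ has the transitions $p\to p+1$ on $W$, together with $u_i\to u_i'\to u_i''$, $X\to w_X+1$ and $w_f-1\to f$.

Call the states of $W$ and the auxiliary states *inner*. A path between inner states visits only inner states. Indeed, control states are entered only from control states, and every transition leaving $f$ returns to $f$.

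On inner states, the poset $\mu=\lambda\parallel\lambda\lambda$ has type $W^2\setminus\{(0,0)\}$. The auxiliary states give exactly these pairs, and loops give none because $p+1\ne p+2$. Hence, for $0\le p,q<\nu+5$, the sequential poset $\lambda^{\nu+5-p}\mu\lambda^q$ has inner type $W^2\setminus\{(p,q)\}$. The inner type of a parallel product $R$ of at least two such posets is the intersection of their inner types, since a pair with an auxiliary state has no rule and belongs to none of these types.

In a path labeled by $\lambda R\lambda$, the part labeled by $R$ starts and ends in $W$. So we can prescribe the type of $\lambda R\lambda$ to be any proper subset on $W^2$. As a source, $X$ then behaves as $w_X$. As a destination, $f$ behaves as $w_f$. No other pairs occur. Prescribe the sets of (P1), with $(w_X,w_f)$ in place of $(X,f)$. Then (P1) holds, since $W\setminus W_0$ does not occur in derivations from $(\mathsf S,f)$.

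Finally, consider the pairs in $S\times W_0$, the pairs in $W_0\times\{f\}$, and the pairs with an auxiliary state. None belongs to the prescribed types, and every rule applied to one of them produces another. Discarding them leaves the derivations described in (P2). ∎

*Proof of Theorem 4.2.* Let $J$ be the largest integer with $2+J(J+1)/2\le\max(r,12)$. Then $J\ge4$ and
$$r\le1+(J+1)(J+2)/2\le(J/2)^4.$$
Put
$$\eta(i)=\binom{J+1}2-\binom{i+1}2,\qquad\Gamma=\{(i,j):0\le i\le J,\ 0\le j\le\eta(i)\}.$$
No control fork needs splitting when $r\geq12$, so $s$ is bounded by an absolute constant.

For $1\le h\le J$, let
$$\ell_h(\alpha,\beta,t)=\beta+h\alpha-\Big(\eta(0)+\binom h2\Big)t.$$
Since $\ell_h(i,\eta(i),1)=-(h-i)(h-i-1)/2$, we have $\ell_h\le0$ on $t\Gamma$. Conversely, if $(h-1)t\le\alpha\le ht$ and $\ell_h(\alpha,\beta,t)\le0$, then $(\alpha,\beta)\in t\Gamma$. Indeed, a suitable sum of $t$ points from $\{(h-1,\eta(h-1)),(h,\eta(h))\}$ has first coordinate $\alpha$ and annihilates $\ell_h$, so it dominates $(\alpha,\beta)$.

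Take an automaton testing $\Gamma$ on $\Pi$, and let $\mathcal B$ accept its complement. Let $C=\binom{|\Pi|}{g}$ be the number of sets $U$. For each map $j$ from these sets to $\{1,\dots,J\}$, define $x_j(K)$ by
$$t=2K,\qquad\alpha_U=(2j(U)-1)K,\qquad\ell_{j(U)}(\alpha_U,\beta_U,t)=1,$$
with $g$ copies of $c$ and $\kappa(t+g)+K$ copies of $o$. Let $\mathcal L_j$ consist of the forms $\ell_{j(U)}(\alpha_U,\beta_U,t)$. By the preceding paragraph, $P(x_j(K))\in L(\mathcal B)$ and both hypotheses of Lemma 4.7 hold.

Suppose $X_j=X_{j'}=X_{j''}$ and $j(U)<j'(U)<j''(U)$ for some $U$. Evaluate $h\mapsto\ell_h(\alpha_U,\beta_U,t)$ at $u_{j'}$. This function is strictly concave, because $t(u_{j'})>0$. Yet it vanishes at $j'(U)$ and is nonnegative at $j(U)$ and $j''(U)$, a contradiction.

So each pair of states equals $X_j$ for at most $2^C$ of the $J^C$ maps $j$. Therefore $\mathcal B$ has at least $(J/2)^{C/2}\ge r^{C/8}$ states. The two parts of Lemma 4.8 give $C=\Omega(2^{n^2}/n)$ and $C=2^{n^2-O(n)}$ respectively. For $r=2$, the second construction has $O(n)$ transitions. ∎

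## 5. P-MSO

As usual, the values of free set variables are encoded in the labels of a poset. By [Bed15], the languages so defined by P-MSO formulas are exactly the rational ones. Suppose $\varphi(\bar X_1,\dots,\bar X_k)$ is given by a binary automaton with $n$ states, each $\bar X_j$ being a block of set variables. Consider the sentence with $k$ alternating blocks
$$\psi=\neg\exists\bar X_k\,\neg\exists\bar X_{k-1}\cdots\neg\exists\bar X_1\,\varphi.$$

**Theorem 5.1.** *Fix $k\ge1$. The language of $\psi$ is accepted by a binary automaton with $\exp_{k+1}(O(n^2))$ states. In the worst case, $\exp_{k+1}(\Omega(n^2))$ states are necessary, whatever the arity. This holds with one variable in each block, over an alphabet depending only on $k$.*

### 5.1. The upper bound

Say that a scheme has *weight* at most $\omega$ if it has at most $\omega$ states, and its sets are Parikh images of word automata with at most $2^\omega$ states.

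Existential quantification erases part of each label. It is performed by giving each new letter the union of the relations of its preimages. By induction using (1), the type of each poset becomes the union of the types of its preimages. The weight and the presentations are unchanged. Lemma 4.3 and Corollary 4.6 thus give weight $2^{O(n^2)}$ after the first negation.

For later negations we use a theorem of To [To10, Theorem 4.1]. The Parikh image of an $s$-state word automaton over $d$ letters is a union of $(sd)^{O(d^2)}$ linear sets, whose offsets and periods have entries bounded by $(sd)^{O(d)}$.

A scheme of weight $\omega$ therefore has a $(K,r)$-presentation with $K\le r=2^{\omega^{O(1)}}$. By Corollary 4.6, its complement has weight $2^{\omega^{O(1)}}$. After $k$ negations the weight is $\exp_k(O(n^2))$. One application of Lemma 3.2 gives the upper bound.

### 5.2. The lower bound

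Let $\mathcal A_0$ be the binary automaton of Lemma 4.8(2), with $\Gamma=\{0,1\}^2$ and $\nu$ even. Put $V_0=\Pi$. Let $g_j=|V_j|/2$, and let $V_{j+1}$ be the set of $g_j$-element subsets of $V_j$. Each $|V_j|$ is even, and $|V_{j+1}|\ge2^{g_j}$.

The *items of level $1$* are $c,z,o$ and the $a_U,b_U$ for $U\in V_1$. The *items of level $j+1$* are the following sets of items of level $j$:

- $a_U=\{a_v:v\in V_j\setminus U\}$ and $b_U=\{b_v:v\in U\}$, for $U\in V_{j+1}$;
- $o_{j+1}=\{a_v:v\in V_j\}$ and $o'_{j+1}=\{b_v:v\in V_j\}$;
- the singleton of each item other than the $a_v,b_v$, which keeps the name of that item.

Let $D_1$ be the set of multisets of level $1$ whose parallel product $\mathcal A_0$ rejects. Let $D_{j+1}$ be the set of multisets of level $j+1$ with no selection in $D_j$.

For a multiset $x$ of level $j$, let $\alpha_v,\beta_v$ be the multiplicities of $a_v,b_v$. Define, for $1\le i<j$,
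$$T_j=|\alpha|,\quad T_i=T_{i+1}+x(o_{i+1}),\qquad\zeta_1=x(z)+1,\quad\zeta_{i+1}=T_i-g_i\zeta_i+1.$$
Define $T'_i,\zeta_i'$ in the same way from $\beta$ and the $o'_i$. Call $x$ *admissible* if $x(c)=g_0$, $x(o)\ge\kappa(x(z)+g_0)$, and
$$x(o_{i+1})\ge(g_i-1)\zeta_i,\qquad T_i<(g_i+1)\zeta_i\qquad(1\le i<j),\tag{4}$$
together with the primed versions of (4). Passing to a selection preserves admissibility and the parameters with index below $j$.

**Lemma 5.2.** *An admissible multiset of level $j$ belongs to $D_j$ if and only if, for every $v\in V_j$, either $\alpha_v\ge\zeta_j$ or $\beta_v\ge\zeta_j'$.*

*Proof.* For $j=1$ this is the testing property. Let $x$ be admissible of level $j+1$. By induction, a selection of $x$ is in $D_j$ exactly when, for some $U\subseteq V_j$, it contains

- at least $\zeta_j$ copies of each $a_v$ with $v\in U$, and
- at least $\zeta'_j$ copies of each $b_v$ with $v\notin U$.

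By (4), both $U$ and its complement then have at most $g_j$ elements, so $U\in V_{j+1}$. The two requirements concern disjoint sets of items, so they can be treated separately.

Exactly $T_j-\alpha_U$ members of $x$ contain some $a_v$ with $v\in U$. The first requirement thus needs $T_j-\alpha_U\ge g_j\zeta_j$, that is, $\alpha_U<\zeta_{j+1}$.

This condition is also sufficient. Take $g_j\zeta_j$ of these members, including $(g_j-1)\zeta_j$ copies of $o_{j+1}$. Assign the other $\zeta_j$ members to elements of $U$ in any permitted way. No element receives more than $\zeta_j$, so the copies of $o_{j+1}$ fill the deficits.

Likewise, the second requirement can be met exactly when $\beta_U<\zeta'_{j+1}$. Negating the existence of $U$ gives the statement. ∎

**Lemma 5.3.** *The items of level $k$ can be coded by words over an alphabet depending only on $k$, so that the following holds. There is a formula $\varphi$, given by a binary automaton with $O(k\nu)$ states, such that a parallel product of codes with multiplicities $x$ satisfies $\psi$ if and only if $x\in D_k$.*

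*Proof.* Identify the states of $\mathcal A_0$ with $\mathbb Z_m$, and take two copies of this set. For $i=1,2$, a letter $\lambda_i$ adds $1$ in copy $i$ and fixes the other copy. A letter $\mu$ fixes every state, and may also lead from $0$ in the first copy to $0$ in the second.

Code an item of level $1$ by concatenating the words $\lambda_1^{m-p}\lambda_2^{m-q}\mu\lambda_1^p\lambda_2^q$, for all $(p,q)$ in its type. The code leads from the first copy to the second according to exactly this type.

Code an item of level $j\ge2$ by listing the codes of its members, each preceded by a separator of level $j$. Use a distinct letter for the last separator of the list. A set $X_j$ of positions *chooses* the first member whose separator is in $X_j$ or is the last one.

Thus $X_k,\dots,X_2$ successively choose a code of level $1$ inside each code of level $k$. A deterministic scan with $O(k)$ states locates it. Combining this scan with the automaton above, and ignoring the other letters, gives a word automaton with $O(km)$ states. It relates an entry copy of $\mathbb Z_m$ to an exit copy by the type of the chosen item.

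Put the forks and initial state of $\mathcal A_0$ on the entry copy, and its joins and final state on the exit copy. This automaton defines $\varphi$, in which $X_1$ is unused. By Lemma 3.1, a parallel product of codes satisfies $\neg\exists X_1\varphi$ exactly when its chosen items form a multiset in $D_1$.

With $X_k,\dots,X_{j+1}$ fixed, the values of $X_j$ produce exactly the selections of the chosen multiset of level $j$. Induction on $j$ finishes the proof. ∎

Let $\mathcal B$ accept the language of $\psi$. For $U\in V_{k+1}$, define $x_U(K)$ as follows. Set $(\alpha_v,\beta_v)=(K,0)$ for $v\in U$, and $(0,K)$ otherwise. Starting from $T_k=g_kK$ and $\zeta_k=K$, put, for $i=k-1,\dots,1$,
$$\zeta_i=2T_{i+1},\qquad T_i=g_i\zeta_i+\zeta_{i+1}-1,\qquad x(o_{i+1})=x(o'_{i+1})=T_i-T_{i+1}.$$
Finally, put $x(z)=\zeta_1-1$, $x(c)=g_0$ and $x(o)=\kappa(x(z)+g_0)+K$.

These numbers are the parameters of $x_U(K)$, both primed and unprimed. Since $T_i\ge\zeta_i\ge K$, each inequality required for admissibility holds with slack at least $K$. Lemma 5.2 gives $x_U(K)\in D_k$.

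Let $\bar\zeta$ be the linear part of the affine function $\zeta_k$. We apply Lemma 4.7 with $t=\sum_v\alpha_v$ and $\mathcal L_U=\{\alpha_v-\bar\zeta:v\in U\}$. Condition (a) is immediate. For (b), suppose $u_c=0$ and $\alpha_v(u)<\bar\zeta(u)$ for some $v\in U$. For large $K$, the vector $x_U(K)+u$ is admissible, with $\alpha_v<\zeta_k$ and $\beta_v<\zeta'_k$. So it is not in $D_k$.

The resulting multiset $u_U$ has $\alpha_v=0$ outside $U$, and $\alpha_v=\bar\zeta(u_U)>0$ on $U$. If $U'\ne U$, take $v\in U\setminus U'$. The form $\alpha_v-\bar\zeta$ belongs to $\mathcal L_U$ and is negative on $u_{U'}$, so $X_U\ne X_{U'}$.

Hence $\mathcal B$ has at least $|V_{k+1}|^{1/2}=\exp_{k+1}(\Omega(\nu^2))$ states. Taking $\nu$ proportional to $n$ completes the proof of Theorem 5.1. ∎

## 6. Conclusion

For $r\geq4$, the base-$r$ logarithm of the cost of complementation lies between $\Omega(2^{n^2}/n)$ and $O(n^42^{n^2})$. We have not determined the polynomial factor. For $r\in\{2,3\}$, and over one letter, our bounds match up to a bounded change in $n$. We do not know whether the loss of $O(n)$ in the top exponent is real in these cases.

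Bedon's theorems have been extended to countable scattered posets [Bed18, AB20]. Among quantitative results, the closest is that of Bozga, Iosif and Zuleger [BIZ26]. They build finite algebras of singly exponential size from regular grammars of series-parallel graphs. Those grammars define only recognizable sets, so they cannot make the comparisons used in Theorem 4.2.

Upper bounds for complements of semilinear sets are given in [CH16, BHK17]. Haase, Krishna, Madnani, Mishra and Zetzsche [HKMMZ24] use rounding of the kind found in Lemma 4.5 to eliminate existential Presburger quantifiers. Our schemes resemble the Presburger tree automata of Seidl, Schwentick and Muscholl [SSM08]. Realizing arbitrary relations on states follows the idea of full automata [Yan08], and the nested codes of Section 5 follow Stockmeyer [Sto74].

## References

- [AB20] A. Amrane, N. Bedon. Logic and rational languages of scattered and countable series-parallel posets. *Theoret. Comput. Sci.* 809, 2020.
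- [Bed15] N. Bedon. Logic and branching automata. *Log. Methods Comput. Sci.* 11(4:2), 2015.
- [Bed18] N. Bedon. Complementation of branching automata for scattered and countable N-free posets. *Internat. J. Found. Comput. Sci.* 29, 2018.
- [BHK17] S. Beier, M. Holzer, M. Kutrib. On the descriptional complexity of operations on semilinear sets. arXiv:1708.06460.
- [BIZ26] M. Bozga, R. Iosif, F. Zuleger. Regular grammars as effective representations of recognizable sets of series-parallel graphs. arXiv:2604.24151.
- [CGST86] W. Cook, A. M. H. Gerards, A. Schrijver, É. Tardos. Sensitivity theorems in integer linear programming. *Math. Programming* 34, 1986.
- [CH16] D. Chistikov, C. Haase. The taming of the semi-linear set. *ICALP*, 2016.
- [Esp97] J. Esparza. Petri nets, commutative context-free grammars, and basic parallel processes. *Fund. Inform.* 31, 1997.
- [EW20] F. Eisenbrand, R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. *ACM Trans. Algorithms* 16, 2020.
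- [GS80] V. S. Grinberg, S. V. Sevast'yanov. Value of the Steinitz constant. *Funct. Anal. Appl.* 14, 1980.
- [HKMMZ24] C. Haase, S. N. Krishna, K. Madnani, O. S. Mishra, G. Zetzsche. An efficient quantifier elimination procedure for Presburger arithmetic. *ICALP*, 2024.
- [LW00] K. Lodaya, P. Weil. Series-parallel languages and the bounded-width property. *Theoret. Comput. Sci.* 237, 2000. See also: A Kleene iteration for parallelism. *FSTTCS*, 1998.
- [SSM08] H. Seidl, T. Schwentick, A. Muscholl. Counting in trees. In *Logic and Automata*, Amsterdam University Press, 2008.
- [Sto74] L. Stockmeyer. *The complexity of decision problems in automata theory and logic.* PhD thesis, MIT, 1974.
- [To10] A. W. To. Parikh images of regular languages: complexity and applications. arXiv:1002.1464.
- [Yan08] Q. Yan. Lower bounds for complementation of ω-automata via the full automata technique. *Log. Methods Comput. Sci.* 4(1), 2008.
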